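\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\sA}{\mathsf A}
\newcommand{\cC}{\mathcal C}
\newcommand{\Pol}{\mathbb P}

\begin{document}

\title{\bf The Bethe ansatz \\ for tridiagonal pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a tridiagonal pair $A,A^*$ on a complex vector space $V$. Assume that the pair has $q$-Racah type, with $q$ not a root of unity. We solve the eigenvalue problem for every linear combination $H$ of $A$, $A^*$, $AA^*$, $A^*A$. From the Drinfeld polynomial of the pair we construct an explicit system of polynomial equations. We show that its solutions, counted with multiplicity, give exactly the spectrum of a commuting family that contains $H$. Unless one of finitely many linear conditions on $H$ holds, $V$ is the regular module for the algebra defined by these equations, and each solution has a unique eigenvector up to a scalar. No genericity is assumed of the pair. We deduce that the whole spectrum is governed by Baxter's equation. As an application we treat the homogeneous open XXZ chain with $N$ sites and nondiagonal boundary fields, for every $q$ with $q^4\neq1$. For generic fields the inhomogeneous Bethe equations have exactly $2^N$ admissible solutions, and these match the eigenvectors bijectively. For constrained fields we prove the completeness, observed numerically by Nepomechie and Ravanini, of two homogeneous Baxter equations.
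\end{abstract}

\section{Introduction}
Tridiagonal pairs have two origins. One is the subconstituent algebra of a $Q$-polynomial distance-regular graph \cite{TD00}. The other is Onsager's solution of the Ising model \cite{Ons}. We begin with the definition, and then explain the problem that comes from the second origin.
\medskip

\noindent Throughout the paper, $V$ is a nonzero finite-dimensional complex vector space.

\begin{definition}\rm (See \cite[Definition~1.1]{TD00}.)
Two diagonalizable maps $A,A^*\in{\rm End}(V)$ form a {\it tridiagonal pair} whenever the following {\rm (i)--(iii)} hold:
\begin{enumerate}
\item[\rm (i)] the eigenspaces of $A$ can be listed as $V_0,\ldots,V_d$ so that $A^*V_i\subseteq V_{i-1}+V_i+V_{i+1}$ for all $i$;
\item[\rm (ii)] the eigenspaces of $A^*$ can be listed as $V^*_0,\ldots,V^*_\delta$ so that $AV^*_i\subseteq V^*_{i-1}+V^*_i+V^*_{i+1}$ for all $i$;
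\item[\rm (iii)] the only subspaces invariant under both maps are $0$ and $V$.
\end{enumerate}
A term whose subscript is out of range is read as $0$.
\end{definition}

\noindent One has $d=\delta$ by \cite[Lemma~4.5]{TD00}. The tridiagonal pairs over $\C$ are classified in \cite{class}. The most general family is said to have $q$-Racah type. Given the eigenvalues, a pair in this family is determined by its Drinfeld polynomial \cite{Drin,aug}.
\medskip

\noindent Onsager's problem is to find the spectrum of $A+sA^*$ for $s\in\C$. If the pair has Krawtchouk type, then the eigenvalues are sums of square roots \cite{Dav}. For $q$-Racah type no such formula is available. Baseilhac and Koizumi \cite{Bas,BK05} showed that $A+sA^*$ still belongs to a large commuting family. The same holds for every linear combination $H$ of $A,A^*,AA^*,A^*A$; following \cite{GVZ} we call $H$ a {\it Heun map}. The family comes from Sklyanin's transfer matrix \cite{Skl}, and it contains the Hamiltonian of the open XXZ chain as a special case. Its spectral problem is studied in \cite{BK07}, and for Leonard pairs in \cite{BP}. See \cite{BG} for recent work on the underlying algebra.
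\medskip

\noindent The expected answer is a Bethe ansatz. For constrained boundary fields, Bethe equations were obtained in \cite{CLSW,NR}. Nepomechie and Ravanini \cite{NR} found numerically that two sets of equations together give the whole spectrum. For arbitrary fields, Cao, Yang, Shi, and Wang \cite{CYSW13} introduced an inhomogeneous Baxter equation; see \cite{Nep,CYSW15} for evidence and arguments concerning its completeness. Kitanine, Maillet, and Niccoli \cite{KMN} proved completeness for chains of spin $1/2$ with generic inhomogeneities; see also \cite{MN}. Their separated basis degenerates when the inhomogeneities collide. In our language, this happens when the Drinfeld polynomial has a repeated root. The homogeneous chain is the extreme case, in which all the roots coincide.
\medskip

\noindent Our goal is to solve the eigenvalue problem with no assumption on the Drinfeld polynomial. Let $A,A^*$ have $q$-Racah type with $q$ not a root of unity, and let $H$ be a Heun map. We define a commutative algebra $\cC$ by explicit generators and relations. The algebra $\cC$ acts on $V$, and one of its generators acts as $H$ plus a scalar. We prove the following.
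\begin{enumerate}
\item[$\bullet$] Each element of $\cC$ has the same characteristic polynomial on $V$ as on $\cC$ (Theorem \ref{thm:all}).
\item[$\bullet$] If $H$ avoids $d$ explicit linear conditions, then the $\cC$-modules $V$ and $\cC$ are isomorphic, and we give a formula for every common eigenvector (Theorem \ref{thm:reg}). This applies to $A+sA^*$ for all $s$.
\item[$\bullet$] Every eigenvalue comes from a polynomial solution of Baxter's equation, and every solution without singular roots gives an eigenvalue (Theorems \ref{thm:bax}, \ref{thm:res}).
\end{enumerate}
In Theorems \ref{thm:hom1}, \ref{thm:hom2} we obtain the two results about the homogeneous XXZ chain that are stated in the abstract. To our knowledge these have not been proved before.
\medskip

\noindent The form of Theorem \ref{thm:reg} is modelled on the work of Mukhin, Tarasov, and Varchenko \cite{MTV} on the periodic XXX chain. Our proof rests on the raising map $R$ of the pair. By \cite[Theorem~10.1]{RL} we have $R^d\neq0$. The graded algebra of $\cC$ has its socle in degree $d$, and so this one fact forces $\c{}C$ to act faithfully. The raising map thus takes the place of the separated basis.
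\medskip

\noindent We mention two limitations. We do not treat pairs of other types. Also, we prove that the spectrum is simple for generic $H$ only in the two cases of Sections 11, 12.
\medskip

\noindent Here is an outline. Section 2 collects some commutative algebra. In Sections 3, 4 we discuss tridiagonal systems and Heun maps. In Section 5 we define $\cC$. In Sections 6, 7 we recall the transfer matrix and attach one to our pair. In Section 8 we relate $\cC$ to $V$. Section 9 concerns the Bethe equations. Sections 10--12 treat the constrained case, the case of generic strings, and the homogeneous chain.

\section{Preliminaries}
For $w\neq0$ write
\[
[w]=w-w^{-1},\qquad\qquad \an w=w+w^{-1}.
\]
The variables $x,z$ are always related by $x=\an z$. Let $\Pol_i$ denote the space of polynomials in $\C[x]$ of degree at most $i$. Until Section 12, the scalar $q\neq0$ is not a root of unity.
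\medskip

\noindent The next lemma lists standard facts about complete intersections.

\begin{lemma}\label{lem:CI}
{\rm (See \cite[Chapter~21]{Eis}, \cite{Wie}.)}
For $1\leq j\leq n$ let $e_j\in\C[t_1,\ldots,t_n]$ have degree $d_j+1$ and top homogeneous part $\bar e_j$. Assume that $0$ is the only common zero of the $\bar e_j$. Let $\cC$ (resp.\ $\bar\cC$) denote the quotient of $\C[t_1,\ldots,t_n]$ by the $e_j$ (resp.\ the $\bar e_j$), and put $d=\sum_jd_j$. Then the following {\rm (i)--(iv)} hold.
\begin{enumerate}
\item[\rm (i)] The graded algebra of $\cC$ for the degree filtration is $\bar\cC$. Its Hilbert series is $\prod_j(1+s+\cdots+s^{d_j})$. Each nonzero ideal of $\bar\cC$ contains the component of degree $d$.
\item[\rm (ii)] The $\cC$-module $\cC$ is isomorphic to its linear dual. Hence the annihilator of an ideal $J$ is isomorphic to the dual of $\cC/J$.
\item[\rm (iii)] Let $c\in\C^n$ be a common zero of the $e_j$, and write $e_j=\sum_k(t_k-c_k)f_{jk}$. Then $\det(f_{jk})$ is nonzero in $\cC$, and spans the annihilator of the maximal ideal at $c$.
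\item[\rm (iv)] Monomials that form a basis for $\bar\cC$ also form a basis for $\cC$. They remain a basis when the $e_j$ are slightly perturbed, and the coordinates of any polynomial vary continuously.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:band}
Consider the matrix of the map $\Pol_m\to\Pol_{m+n-1}$ given by multiplication by $t_1x^{n-1}+\cdots+t_n$. Its maximal minors span the forms of degree $m+1$ in $t_1,\ldots,t_n$.
\end{lemma}
\begin{proof}
Use the monomial bases. The diagonal terms of the maximal minors run once through the monomials of degree $m+1$. In each minor, the diagonal term is the unique term for which the sum of the squares of the subscripts is least. The result follows by triangularity.
\end{proof}

\section{Tridiagonal systems}
Let $A,A^*$ denote a tridiagonal pair on $V$, and let $E_i$ (resp.\ $E^*_i$) be the primitive idempotent for $V_i$ (resp.\ $V^*_i$). The sequence
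\[
\Phi=(A;\{E_i\}_{i=0}^d;A^*;\{E^*_i\}_{i=0}^d)
\]
is called a {\it tridiagonal system}. We fix $\Phi$ until Section 12. We assume that $d\geq1$ and that $\Phi$ has $q$-Racah type. This means that after affine changes of $A$ and $A^*$, the eigenvalues on $V_i$ and $V^*_i$ are
\begin{equation}\label{eq:theta}
\theta_i=\an{aq^{d-2i}},\qquad\qquad\theta^*_i=\an{bq^{d-2i}}\qquad\qquad(0\leq i\leq d)
\end{equation}
for some nonzero $a,b$. Put $\rho_i=\dim V^*_i$. By \cite[Theorem~1.3]{NT} we have $\rho_0=1$. Fix $0\neq\psi\in V^*_0$.
\medskip

\noindent Put $\tau_i(\lambda)=(\lambda-\theta_0)\cdots(\lambda-\theta_{i-1})$. By \cite[Theorem~4.6]{TD00} there exist scalars $\zeta_i$ such that
\begin{equation}\label{eq:zeta}
(A^*-\theta^*_1I)\cdots(A^*-\theta^*_iI)\,\tau_i(A)\psi=\zeta_i\psi\qquad\qquad(0\leq i\leq d).
\end{equation}
Applying $E^*_0$, we get
\begin{equation}\label{eq:trace}
\zeta_i=(\theta^*_0-\theta^*_1)\cdots(\theta^*_0-\theta^*_i)\,{\rm tr}\bigl(\tau_i(A)E^*_0\bigr).
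\end{equation}
By \cite[Lemma~6.5]{TD00} we have $\zeta_d\neq0$, and this persists if the order of the $E_i$ is reversed. Since $\tau_d(A)$ is a multiple of $E_d$,
\begin{equation}\label{eq:ends}
{\rm tr}(E_dE^*_0)\neq0,\qquad\qquad{\rm tr}(E_0E^*_0)\neq0.
\end{equation}

\begin{definition}\rm (See \cite{Drin,aug}; we make the polynomial monic and fix the sign of $\lambda$.) The {\it Drinfeld polynomial} of $\Phi$ is
\begin{equation}\label{eq:P}
P(\lambda)=\sum_{i=0}^d\frac{\zeta_i}{([q][q^2]\cdots[q^i])^2}\prod_{j=0}^{d-i-1}\bigl(\lambda+\an{abq^{2j}}\bigr).
\end{equation}
\end{definition}

\begin{definition}\rm For $k\geq1$ and $\xi\neq0$ define the {\it string}
\[
S(k,\xi)=\{\xi q^k,\ \xi q^{k-2},\ \ldots,\ \xi q^{-k}\}.
\]
Its points other than $\xi q^{\pm k}$ are called {\it inner}. Its {\it edges} are the $k$ scalars $w$ such that $qw$ and $q^{-1}w$ both lie in the string.
\end{definition}

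\begin{proposition}\label{prop:IT}
{\rm (See \cite[Section~1]{aug}, and for (i) also \cite{class,NT}.)} Fix $a,b$ such that each sequence in \eqref{eq:theta} has distinct terms.
\begin{enumerate}
\item[\rm (i)] The map $\Phi\mapsto P$ is a bijection from the isomorphism classes of tridiagonal systems satisfying \eqref{eq:theta} to the monic polynomials of degree $d$ that are nonzero at $-\an{ab}$ and $-\an{a/b}$.
\item[\rm (ii)] There exist strings $S_j=S(d_j,\xi_j)$ $(1\leq j\leq n)$ such that $P(\lambda)=\prod_w(\lambda-\an w)$, the product being over the edges of $S_1,\ldots,S_n$, and such that for $i<j$ each of $S_i$, $S_i^{-1}$ is contained in $S_j$ or disjoint from $S_j$. Moreover
\[
\sum_{i=0}^d\rho_is^i=\prod_{j=1}^n(1+s+\cdots+s^{d_j}).
\]
\end{enumerate}
\end{proposition}

\noindent In the terminology of \cite{aug}, the edge sets in (ii) are $q$-strings strongly in general position. We fix such strings. Note that $d=\sum_jd_j$.

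\section{The Heun maps}
The system $\Phi$ remains fixed. In this section we parametrize its Heun maps and compare them with the raising map $R=\sum_{i=0}^{d-1}E^*_{i+1}AE^*_i$. Define
\begin{equation}\label{eq:G}
G=\frac{q^{-1}AA^*-qA^*A}{[q^2]},\qquad\qquad G^*=\frac{q^{-1}A^*A-qAA^*}{[q^2]}.
\end{equation}

\begin{definition}\rm A {\it Heun datum} is a sequence $(g,g^*,\mu,\nu,h^*)\in\C^5$ such that $gg^*=\mu\nu$. Given a Heun datum, put $h=\mu+\nu$ and
\[
H=hA+h^*A^*+gG+g^*G^*.
\]
Also put
\[
\kappa=g+g^*,\qquad\quad\beta_i=bq^{d-1-2i},\qquad\quad\kappa_i=\mu\beta_i+\nu\beta_i^{-1}.
\]
The datum is {\it regular} whenever $h\neq g\beta_i^{-1}+g^*\beta_i$ for $0\leq i\leq d-1$. It is {\it resonant} whenever $\kappa=\kappa_i$ for some $i$ with $0\leq i\leq d-1$.
\end{definition}

\noindent Every linear combination of $A,A^*,AA^*,A^*A$ arises as $H$. The Heun data form an irreducible variety, in which the regular data are dense. The datum $(0,0,1,0,s)$ gives $H=A+sA^*$; it is regular and nonresonant for all $s$.

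\begin{lemma}\label{lem:top}
For a regular datum we have $E^*_dH^d\psi\neq0$.
\end{lemma}
\begin{proof}
We have $\theta^*_i=\an{q\beta_i}$ and $\theta^*_{i+1}=\an{q^{-1}\beta_i}$. Therefore
\[
E^*_{i+1}HE^*_i=(h-g\beta_i^{-1}-g^*\beta_i)RE^*_i .
\]
Also $E^*_jHE^*_i=0$ for $|i-j|>1$. So $E^*_dH^d\psi$ is a nonzero multiple of $R^d\psi$. The map $R^d:V^*_0\to V^*_d$ is a bijection by \cite[Theorem~10.1]{RL}.
\end{proof}

\section{The Baxter map and the algebra $\cC$}
The system $\Phi$ remains fixed, and we now fix a Heun datum. In this section we define the algebra $\cC$. Put
\begin{gather*}
\pi(w)=\bigl(bw+\an a+b^{-1}w^{-1}\bigr)\bigl(\mu w+h^*+\nu w^{-1}\bigr),\\
\Psi(z)=\prod_{j=1}^n\bigl(\an{q^{d_j}z}-\an{\xi_j}\bigr),\qquad\qquad
\phi(z)=\frac{[qz]}{[z]}\,\pi(z/q)\,\Psi(z),\\
\sigma=x^2-\an q^2=[qz][z/q],\qquad Z_j=\prod_{y\in S_j}(x-\an y),\qquad Z=Z_1\cdots Z_n .
\end{gather*}
Note that $\deg Z=d+n$. Let $\Omega$ denote the product of the $x-\an y$ over the inner points $y$ of $S_1,\ldots,S_n$. Factoring one string at a time, we find
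\begin{equation}\label{eq:factor}
P(\an{qz})=\Omega(x)\Psi(z),\qquad\qquad Z(x)=\Omega(x)\Psi(z)\Psi(z^{-1}).
\end{equation}

\noindent We will often vary $\xi=(\xi_1,\ldots,\xi_n)$ while keeping the $d_j$ fixed. The polynomials $P,Z,\Omega,\Psi$ are then given by their product formulas. Call $\xi$ {\it generic} whenever none of the scalars $\xi_i\xi_j$ (all $i,j$) and $\xi_i/\xi_j$ $(i\neq j)$ is an integer power of $q$. The generic $\xi$ are dense.

\begin{definition}\rm Call $t\in\C[x]$ {\it normalized} whenever $t(\pm\an q)=\phi(\pm q)$. For normalized $t$ define the {\it Baxter map} $B_t$ by
\[
\sigma\, B_tQ=t(x)Q(x)-\phi(z)Q(\an{q^{-2}z})-\phi(z^{-1})Q(\an{q^2z})\qquad\quad(Q\in\C[x]).
\]
Let $\ell$ be the normalized polynomial in $\Pol_1$. By a {\it candidate} we mean a polynomial
\begin{equation}\label{eq:cand}
t=\ell+\sigma\cdot(\kappa x^n+t_1x^{n-1}+\cdots+t_n).
\end{equation}
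We identify this candidate with the point $(t_1,\ldots,t_n)$.
\end{definition}

\begin{lemma}\label{lem:B}
The map $B_t$ sends $\C[x]$ into itself, and preserves the ideals $(Z_j)$ and $(Z)$. If $t$ is a candidate, then $B_tx^i-(\kappa-\kappa_i)x^{i+n}\in\Pol_{i+n-1}$ for $i\geq0$.
\end{lemma}
\begin{proof}
The expression for $\sigma B_tQ$ is invariant under $z\mapsto z^{-1}$ and has at most simple poles at $z=\pm1$. Hence it has no poles there, and is a polynomial in $x$. It vanishes at $z=\pm q$, because $t$ is normalized and $\phi(\pm q^{-1})=0$. So $B_tQ\in\C[x]$. The leading coefficient is found by letting $z\to\infty$.

Let $\xi$ be generic. Then $\phi(\xi_jq^{-d_j})=0=\phi(\xi_j^{-1}q^{-d_j})$. So the values of $B_tQ$ at the roots of $Z_j$ depend only on the values of $Q$ at these roots. The roots of $Z$ are distinct, so the ideals are preserved. The general case follows by continuity.
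\end{proof}

\begin{definition}\label{def:C}\rm For $k\geq1$ and $y\neq0$, let $\delta_k(y)$ denote the determinant of the map
\[
B_t:\quad\Pol_k\ \longrightarrow\ \C[x]\Big/\Bigl(\prod_{r=0}^k\bigl(x-\an{yq^{k-2r}}\bigr)\Bigr)
\]
with respect to the bases $1,x,\ldots,x^k$. It is a Laurent polynomial in $y$. For $1\leq j\leq n$ define
\[
m_j=\bigl|\{i<j: S_i\subseteq S_j\}\bigr|+\bigl|\{i<j: S_i^{-1}\subseteq S_j\}\bigr|.
\]
Take $t$ as in \eqref{eq:cand} with indeterminates $t_1,\ldots,t_n$. Let $e_j$ be the derivative of order $m_j$ of $\delta_{d_j}(y)$ at $y=\xi_j$. Define
\[
\cC=\C[t_1,\ldots,t_n]/(e_1,\ldots,e_n).
\]
By a {\it solution} we mean a candidate at which all the $e_j$ vanish. Its {\it multiplicity} is the dimension of the corresponding local factor of $\cC$.
\end{definition}

\begin{lemma}\label{lem:hsop}
The polynomials $e_1,\ldots,e_n$ satisfy the hypotheses of Lemma \ref{lem:CI}. Consequently $\bar\cC$ has Hilbert series $\sum_i\rho_is^i$, and $\dim\cC=\dim V$.
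\end{lemma}
\begin{proof}
Put $T=t_1x^{n-1}+\cdots+t_n$. The map $B_t$ is multiplication by $T$ plus a map that does not involve the $t_k$. So $\deg e_j\leq d_j+1$, and the part $\bar e_j$ of degree $d_j+1$ is the derivative of order $m_j$ at $\xi_j$ of
\[
N_j(T)=\prod_{r=0}^{d_j}T(\an{yq^{d_j-2r}}).
\]
Suppose that all the $\bar e_j$ vanish at $T$. We construct $y_j\in S_j$ by induction on $j$, such that $\prod_{i\leq j}(x-\an{y_i})$ divides $T$. Write $T=T_j\prod_{i<j}(x-\an{y_i})$. The order of $N_j(x-\an{y_i})$ at $y=\xi_j$ is the number of signs for which $y_i^{\pm1}\in S_j$. By Proposition \ref{prop:IT}(ii), $y_i^{\pm1}\in S_j$ if and only if $S_i^{\pm1}\subseteq S_j$. So these orders sum to $m_j$. Now $\bar e_j=0$ forces $N_j(T_j)$ to vanish at $\xi_j$, and this gives $y_j$. In the end $T$ has $n$ roots, so $T=0$.
\end{proof}

\noindent The next lemma lets us pass from generic $\xi$ to the given $\xi$. In it we allow the coefficients of $t$ to be commuting matrices, and we compute determinants in the ring that they generate.

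\begin{lemma}\label{lem:limit}
Let $t$ be a normalized polynomial of bounded degree with commuting coefficients, which depends continuously on $\xi$ near the given value. Assume that for generic $\xi$ and all $j$, the map $B_t$ has determinant $0$ on $\C[x]/(Z_j)$. Then the following {\rm (i), (ii)} hold at the given $\xi$:
\begin{enumerate}
\item[\rm (i)] $\delta_{d_j}$ vanishes to order greater than $m_j$ at $\xi_j$, for $1\leq j\leq n$;
\item[\rm (ii)] all minors of size $d+1$ of $B_t$ on $\C[x]/(Z)$ are zero.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\xi$ be generic, and suppose that $S_i^{\pm1}\subseteq S(k,y)$. On the target space in Definition \ref{def:C}, take as coordinates the values at the $k+1$ distinct points $\an{yq^{k-2r}}$. The $d_i+1$ rows indexed by the roots of $Z_i$ factor through the action of $B_t$ on $\C[x]/(Z_i)$. Hence all their maximal minors vanish, and $\delta_k(y)=0$ by Laplace expansion. Thus $\delta_k(y)$ is divisible by
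\[
\prod_{i:\ d_i\leq k}\ \prod_{r=0}^{k-d_i}\bigl(y-\xi_iq^{k-d_i-2r}\bigr)\bigl(y-\xi_i^{-1}q^{k-d_i-2r}\bigr),
\]
since this polynomial has distinct roots. By continuity the divisibility holds at the given $\xi$. For $k=d_j$, the displayed polynomial has one factor $y-\xi_j$ for each inclusion $S_i^{\pm1}\subseteq S_j$. Counting $S_j\subseteq S_j$, there are at least $m_j+1$ of these.

\noindent (ii) For generic $\xi$, the map is block diagonal with blocks of size $d_j+1$ and determinant $0$. A minor of size $d+1$ is zero or, up to sign, a product of minors of the blocks. Since $d+1>\sum_jd_j$, some block is used in full. So the minor is zero. The ideal generated by these minors is independent of the basis, and the result follows by continuity.
\end{proof}

\section{The transfer matrix}
In this section we recall Sklyanin's construction. Define
\begin{gather*}
\mathbf r(u)=\begin{pmatrix}[qu]&0&0&0\\0&[u]&[q]&0\\0&[q]&[u]&0\\0&0&0&[qu]\end{pmatrix},\qquad
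\mathbf k(u)=\begin{pmatrix}\an au+\an bu^{-1}&[u^2]\\-[u^2]&\an bu+\an au^{-1}\end{pmatrix},\\
\mathbf k^+(u)=\begin{pmatrix}hqu+h^*(qu)^{-1}&-g^*[q^2u^2]\\g[q^2u^2]&h^*qu+h(qu)^{-1}\end{pmatrix}.
\end{gather*}
Pick nonzero scalars $v_1,\ldots,v_d$. We call $W=(\C^2)^{\otimes d}$ the {\it chain}, and its factors the {\it sites}. On $\C^2\otimes W$, with the first factor labelled $0$, define
\[
\mathbf U(u)=\mathbf r_{0d}(uv_d)\cdots\mathbf r_{01}(uv_1)\,\mathbf k_0(u)\,\mathbf r_{01}(u/v_1)\cdots\mathbf r_{0d}(u/v_d).
\]
We view $\mathbf U(u)$ as a $2\times2$ matrix over ${\rm End}(W)$. The {\it transfer matrix} is $\mathbf t={\rm tr}_0\bigl(\mathbf k^+(u)\mathbf U(u)\bigr)$. Put $z=qu^2$ and
\[
\varphi(z)=\frac{[qz]}{[z]}\,\pi(z/q)\prod_{k=1}^d\bigl(\an{qz}-\an{v_k^2}\bigr).
\]
For comparison with the cited papers, note that $\pi(u^2)\pi(u^{-2})=\det\mathbf k(u)\det\mathbf k^+(u/q)$.

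\begin{lemma}\label{lem:skl}
{\rm (See \cite{Skl,dVGR} for (i), and \cite{Skl,CYSW13,KMN} for (ii)--(iv).)}
\begin{enumerate}
\item[\rm (i)] $\mathbf r_{12}(u/v)\mathbf U_1(u)\mathbf r_{12}(uv)\mathbf U_2(v)=\mathbf U_2(v)\mathbf r_{12}(uv)\mathbf U_1(u)\mathbf r_{12}(u/v)$, where $1,2$ label two auxiliary copies of $\C^2$.
\item[\rm (ii)] $\mathbf t$ is a polynomial in $x$ of degree at most $d+2$, with mutually commuting coefficients.
\item[\rm (iii)] $\mathbf t(\pm\an q)=\varphi(\pm q)I$.
\item[\rm (iv)] $\mathbf t(\an{qw})\,\mathbf t(\an{w/q})=\varphi(qw)\varphi(q/w)I$ whenever $w=v_k^2$ and $w^2\neq q^{\pm2}$.
\end{enumerate}
\end{lemma}

\noindent Define $\sA,\sA^*\in{\rm End}(W)$ recursively. On the chain with no sites they are $\an a$ and $\an b$. When a site with parameter $v$ is added, they are replaced by
\begin{equation}\label{eq:rec}
\hat\sA(v)=\begin{pmatrix}q\sA&[q]v\\-[q]v^{-1}&q^{-1}\sA\end{pmatrix},\qquad
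\hat\sA^*(v)=\begin{pmatrix}q^{-1}\sA^*&[q]v^{-1}\\-[q]v&q\sA^*\end{pmatrix}.
\end{equation}
Define $\mathsf G,\mathsf G^*,\mathsf H$ from $\sA,\sA^*$ as in Section 4. The next two lemmas go back to \cite{Bas,BK05}. We include proofs in order to fix the normalizations.

\begin{lemma}\label{lem:lead}
Put $\omega_0=\bigl(\an a\an b-\an{q^2}\sum_k\an{v_k^2}\bigr)/\an q$. As $u\to\infty$,
\begin{align*}
\mathbf U_{11}&=uz^d\bigl(\sA+O(z^{-1})\bigr),&
\mathbf U_{12}&=u^2z^d\bigl(I+(\mathsf G+\omega_0I)z^{-1}+O(z^{-2})\bigr),\\
\mathbf U_{22}&=uz^d\bigl(\sA^*+O(z^{-1})\bigr),&
\mathbf U_{21}&=-u^2z^d\bigl(I+(\mathsf G^*+\omega_0I)z^{-1}+O(z^{-2})\bigr).
\end{align*}
Consequently the coefficients of $x^{d+2}$ and $x^{d+1}$ in $\mathbf t$ are $\kappa I$ and $\mathsf H+\kappa\omega_0I$.
\end{lemma}
\begin{proof}
The expansions hold for the chain with no sites. Add a site with parameter $v$ and multiply out. The diagonal entries give \eqref{eq:rec}. The coefficients of $z^{-1}$ in the two off-diagonal brackets increase by
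\[
\begin{pmatrix}-\an{qv^2}&0\\ [q](v\sA+v^{-1}\sA^*)&-\an{v^2/q}\end{pmatrix},\qquad
\begin{pmatrix}-\an{v^2/q}&-[q](v^{-1}\sA+v\sA^*)\\0&-\an{qv^2}\end{pmatrix}.
\]
By \eqref{eq:G} and \eqref{eq:rec}, the maps $\mathsf G$ and $\mathsf G^*$ increase by these same matrices plus the scalar $\an{q^2}\an{v^2}/\an q$. The expansions follow by induction. Substituting them in the definition of $\mathbf t$ gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:tri}
Assume that each sequence in \eqref{eq:theta} has distinct terms. Then $\sA$ and $\sA^*$ are diagonalizable with eigenvalues $\theta_i$ and $\theta^*_i$ $(0\leq i\leq d)$, and $\theta^*_0$ is simple. Let $\mathsf E_i,\mathsf E^*_i$ denote the primitive idempotents. If $X$ is one of $\sA,\sA^*$ or a coefficient of $\mathbf t$, then
\[
\mathsf E_iX\mathsf E_j=0=\mathsf E^*_iX\mathsf E^*_j\qquad\qquad(|i-j|>1).
\]
\end{lemma}
\begin{proof}
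First assume that $a^2,b^2$ are not powers of $q$. If $\sA$ is replaced in \eqref{eq:rec} by a scalar $\an\alpha$, then the resulting matrix has eigenvalues $\an{q\alpha}$, $\an{\alpha/q}$. The same holds for $\sA^*$. The first assertion follows by induction.

Compare the leading terms of the diagonal entries, for the space labelled $1$, on the two sides of Lemma \ref{lem:skl}(i). By Lemma \ref{lem:lead} this gives $\hat\sA(v^{-1})\mathbf U(v)=\mathbf U(v)\hat\sA(v)$. On $\C^2\otimes\mathsf E_iW$ the maps $\hat\sA(v^{\pm1})$ have the eigenvalues $\an{aq^{d-2i+1}}$, $\an{aq^{d-2i-1}}$. These pairs are disjoint for indices that differ by more than $1$. So $\mathsf E_iX\mathsf E_j=0$ for every entry $X$ of $\mathbf U(v)$ when $|i-j|>1$. The argument for $\sA^*$ is the same.

The identities $\prod_i(\sA-\theta_iI)=0=\prod_i(\sA^*-\theta^*_iI)$ extend to all $a,b$. So the idempotents are continuous in $a,b$ as long as the eigenvalues stay distinct, and the general case follows.
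\end{proof}

\section{How $\Phi$ is related to the chain}
We return to the system $\Phi$. In this section we realize it inside the chain. We use the product vectors familiar from \cite{CLSW}. By \eqref{eq:rec}, the vector
\[
\psi_W=\bigotimes_{k=1}^d\,(1,\ v_kbq^{k-1})
\]
spans $\mathsf E^*_0W$.

\begin{lemma}\label{lem:split}
The equations \eqref{eq:zeta} hold for $\sA,\sA^*,\psi_W$ and suitable scalars $\zeta_i$. For these scalars, the polynomial \eqref{eq:P} equals $\prod_{k=1}^d(\lambda-\an{v_k^2})$.
\end{lemma}
\begin{proof}
We use induction on $d$, and let primes refer to the chain with $d-1$ sites. Put $v=v_d$, $\alpha_i=aq^{d-1-2i}$, and
\[
\mathbf e_i=q^i(1,\ v\beta_i),\qquad\qquad\mathbf f_i=q^i(v,\ -\alpha_i).
\]
For $w\in W'$ and a given $i$, write $w^+=(\sA'-\theta'_i)w$ and $w^-=(\sA^{*\prime}-\theta^{*\prime}_i)w$. By \eqref{eq:rec},
\begin{align*}
(\sA-\theta_i)(\mathbf e_i\otimes w)&=\mathbf e_{i+1}\otimes w^++r_i\,\mathbf f_i\otimes w,&
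(\sA-\theta_{i+1})(\mathbf f_i\otimes w)&=\mathbf f_{i+1}\otimes w^+,\\
(\sA^*-\theta^*_{i+1})(\mathbf f_i\otimes w)&=\mathbf f_{i-1}\otimes w^-+l_i\,\mathbf e_i\otimes w,&
(\sA^*-\theta^*_i)(\mathbf e_i\otimes w)&=\mathbf e_{i-1}\otimes w^-,
\end{align*}
where $r_i=[q](v\beta_i+v^{-1}\alpha_i^{-1})$ and $l_i=-[q](v\beta_i^{-1}+v^{-1}\alpha_i)$. Apply these rules to $\psi_W=\mathbf e_0\otimes\psi_{W'}$. We obtain \eqref{eq:zeta} with
\[
\zeta_i=\zeta'_i+\Bigl(\sum_{j<i}r_j\Bigr)\Bigl(\sum_{j<i}l_j\Bigr)\zeta'_{i-1}
=\zeta'_i-[q^i]^2\bigl(\an{v^2}+\an{abq^{2d-2i}}\bigr)\zeta'_{i-1},
\]
where $\zeta'_{-1}=\zeta'_d=0$. By \eqref{eq:P}, this recursion says that adding the site multiplies the polynomial by $\lambda-\an{v^2}$.
\end{proof}

\noindent From now on we divide the sites into consecutive blocks of sizes $d_1,\ldots,d_n$. Within block $j$ we take $v_{k+1}=q^{-1}v_k$, in such a way that the $v_k^2$ are the edges of $S_j$. Let $M\subseteq W$ consist of the tensors that are symmetric within each block. Note that $M$ does not depend on $\xi$, that $\dim M=\prod_j(d_j+1)$, and that $\psi_W\in M$. The following is the fusion procedure of \cite{KRS}.

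\begin{lemma}\label{lem:fuse}
For every $\xi$, the space $M$ is invariant under $\sA,\sA^*,\mathbf t$. There exist mutually commuting $H_1,\ldots,H_n\in{\rm End}(M)$, depending continuously on the parameters, such that on $M$,
\[
\mathbf t=\Omega\,\mathbf t_M,\qquad\qquad\mathbf t_M=\ell+\sigma\cdot(\kappa x^n+H_1x^{n-1}+\cdots+H_n).
\]
Moreover $H_1=\mathsf H+\kappa\omega I$, where $\omega=\bigl(\an a\an b-\sum_j\an{q^{d_j+1}}\an{\xi_j}\bigr)/\an q$.
\end{lemma}
\begin{proof}
The image of $\mathbf r(q)$ is the space of symmetric tensors. So by the Yang--Baxter equation, $\mathbf r_{02}(w)\mathbf r_{01}(qw)$ preserves symmetry in the sites $1,2$. For adjacent sites of one block, both halves of $\mathbf U(u)$ contain a factor of this form. Hence each half preserves $\C^2\otimes M$, and $M$ is invariant.

The matrix $\mathbf r(1)$ is $[q]$ times the flip, and $\mathbf r(q^{-1})$ kills the symmetric tensors. So $\mathbf r_{02}(q^{-1})\mathbf r_{01}(1)$ kills the tensors that are symmetric in $1,2$. Therefore $\mathbf U(v_k^{-1})$ vanishes on $\C^2\otimes M$ whenever $k,k+1$ lie in one block. For generic $\xi$ this shows that $\mathbf t$ vanishes on $M$ at each of the distinct roots $\an{v_k^2/q}$ of $\Omega$. By \eqref{eq:factor} we have $\varphi=\Omega\phi$, so $\mathbf t/\Omega$ is normalized by Lemma \ref{lem:skl}(iii). By continuity these conclusions hold for all $\xi$.

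By Lemma \ref{lem:lead} the leading coefficient of $\mathbf t_M$ is $\kappa$, and $H_1=\mathsf H+\kappa\omega I$, where $\omega-\omega_0$ is the sum of the roots of $\Omega$. Summing the geometric series gives the stated value of $\omega$.
\end{proof}

\begin{proposition}\label{prop:iso}
For the strings of $\Phi$, there is a linear bijection $V\to M$ that carries $A,A^*$ to $\sA,\sA^*$.
\end{proposition}
\begin{proof}
View $M$ as a module for the algebra generated by $\sA,\sA^*$. Let $V'$ be the composition factor on which $\mathsf E^*_0$ is nonzero. By Lemma \ref{lem:tri}, the maps $\sA,\sA^*$ act on $V'$ as a tridiagonal pair. By Lemma \ref{lem:split}, the chain has the same scalars $\zeta_i$ as $\Phi$. So by \eqref{eq:trace}, for every polynomial $f$ the trace of $f(\sA)\mathsf E^*_0$ on $V'$ equals ${\rm tr}(f(A)E^*_0)$. By \eqref{eq:ends}, both $\mathsf E_0$ and $\mathsf E_d$ are nonzero on $V'$. By irreducibility all the $\mathsf E_i$ are nonzero on $V'$, so the pair on $V'$ has diameter $d$. It has the same eigenvalues and Drinfeld polynomial as $\Phi$. By Proposition \ref{prop:IT} we get $V'\simeq V$ and $\dim V=\dim M$. Hence $V'=M$.
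\end{proof}

\noindent We identify $V$ with $M$. The maps $H_1,\ldots,H_n$ now act on $V$, and $H=H_1-\kappa\omega I$. By an {\it eigenvalue of $\mathbf t_M$} we mean a candidate that is a joint eigenvalue of $H_1,\ldots,H_n$.

\section{How $\cC$ is related to $V$}
We keep the system $\Phi$ and the Heun datum. In this section we prove our main results.

\begin{proposition}\label{prop:rel}
We have $e_j(H_1,\ldots,H_n)=0$ for $1\leq j\leq n$. Thus $V$ is a $\cC$-module on which $t_k$ acts as $H_k$. Moreover, for $t=\mathbf t_M$ all minors of size $d+1$ of $B_t$ on $\C[x]/(Z)$ are zero.
\end{proposition}
\begin{proof}
We verify the hypothesis of Lemma \ref{lem:limit} for $\mathbf t_M$. Let $\xi$ be generic, fix $j$, and put $k=d_j$ and $y_r=yq^{k-2r}$. Let $K(y)$ be the determinant of the tridiagonal matrix whose row $r$ $(0\leq r\leq k)$ has the entries
\[
-\varphi(y_r^{-1}),\qquad\mathbf t(\an{y_r}),\qquad-\varphi(y_r)
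\]
in the columns $r-1,r,r+1$. For the moment work on $W$, and let $y,v_1,\ldots,v_d$ vary independently, with $y$ near $\xi_j$ and the $v_i$ near their chosen values. Then $K$ is holomorphic in these variables.

For $1\leq r\leq k$, let $w_r$ be the square of the parameter of the $r$th site of block $j$. Suppose that $y_r=w_r/q$, so that $y_{r-1}=qw_r$. Then $\varphi(y_{r-1}^{-1})=\varphi(y_r)=0$. So the rows $r-1,r$ are supported on a $2\times2$ block, and this block has determinant $0$ by Lemma \ref{lem:skl}(iv). Hence $K=0$. The functions $qy_r-w_r$ $(1\leq r\leq k)$ are part of a local coordinate system, so their product divides $K$. Restoring the chosen $v_i$, we find that $K(y)$ vanishes to order at least $k$ at $y=\xi_j$.

Now restrict to $M$ and divide row $r$ by $\Omega(\an{y_r})$. The product of these divisors vanishes at $y=\xi_j$ to order exactly $k-1$. So the new matrix has determinant $0$ at $y=\xi_j$. Since $\varphi=\Omega\phi$, this matrix represents $B_t$ on $\C[x]/(Z_j)$ for $t=\mathbf t_M$, up to the nonzero row factors $\sigma(\an{y_r})$. The result follows by Lemma \ref{lem:limit}.
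\end{proof}

\begin{theorem}\label{thm:reg}
Assume that the Heun datum is regular. Then the following {\rm (i)--(iii)} hold.
\begin{enumerate}
\item[\rm (i)] The map $\cC\to V$, $f\mapsto f\psi$, is an isomorphism of $\cC$-modules.
\item[\rm (ii)] The maps $H_1,\ldots,H_n$ generate a maximal commutative subalgebra of ${\rm End}(V)$, with defining relations $e_1=\cdots=e_n=0$.
\item[\rm (iii)] For each solution $c$, the joint eigenspace of $H_1,\ldots,H_n$ for $c$ has dimension one. It is spanned by $\det(f_{jk})\psi$, where $e_j=\sum_k(t_k-c_k)f_{jk}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Filter $V$ by the subspaces $V^*_0+\cdots+V^*_i$. By Lemma \ref{lem:tri}, each $H_k$ raises this filtration by at most one. So the associated graded space is a $\bar\cC$-module, and our map induces a homomorphism from $\bar\cC$ to this module. The kernel is an ideal of $\bar\cC$. By Lemma \ref{lem:top},
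\[
E^*_dH_1^d\psi=E^*_dH^d\psi\neq0.
\]
So the kernel does not contain $t_1^d$. By Lemma \ref{lem:CI}(i) the kernel is zero. Hence $\cC\to V$ is injective, and it is bijective by Lemma \ref{lem:hsop}.

\noindent (ii) By (i), since every endomorphism of the $\cC$-module $\cC$ is multiplication by an element of $\cC$.

\noindent (iii) By (i) and Lemma \ref{lem:CI}(iii).
\end{proof}

\begin{theorem}\label{thm:all}
For every Heun datum the following {\rm (i), (ii)} hold.
\begin{enumerate}
\item[\rm (i)] Each element of $\cC$ has the same characteristic polynomial on $V$ as on $\cC$. Thus the eigenvalues of $\mathbf t_M$ are exactly the solutions, and the dimension of each generalized eigenspace is the multiplicity of the solution. In particular
\[
\det(\lambda I-H)=\prod_c(\lambda+\kappa\omega-c_1),
\]
where $c$ runs over the solutions with multiplicity.
\item[\rm (ii)] All minors of size $d+1$ of $B_t$ on $\C[x]/(Z)$ are zero in $\cC$.
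\end{enumerate}
\end{theorem}
\begin{proof}
For regular data, use Theorem \ref{thm:reg} and Proposition \ref{prop:rel}. The regular data are dense, and both assertions pass to the limit by Lemma \ref{lem:CI}(iv).
\end{proof}

\section{The Bethe equations}
We keep the system $\Phi$ and the Heun datum. In this section we pass from the solutions to polynomials $Q$ that satisfy the {\it inhomogeneous Baxter equation}
\begin{equation}\label{eq:TQ}
B_tQ=(\kappa-\kappa_d)Z .
\end{equation}
Equations of this kind were introduced in \cite{CYSW13}.

\begin{theorem}\label{thm:bax}
Let $t$ denote a candidate. The following {\rm (i), (ii)} hold.
\begin{enumerate}
\item[\rm (i)] Assume that the datum is nonresonant and that $t$ is an eigenvalue of $\mathbf t_M$. Then there is a unique monic $Q$ of degree $d$ that satisfies \eqref{eq:TQ}.
\item[\rm (ii)] Assume that $Z$ divides $B_tQ$ for some $Q$ coprime to $Z$. Then $t$ is an eigenvalue of $\mathbf t_M$.
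\end{enumerate}
\end{theorem}
\begin{proof}
(i) By Theorem \ref{thm:all}, the map $B_t$ has rank at most $d$ on $\C[x]/(Z)$. So $Z$ divides $B_tQ$ for some nonzero $Q\in\Pol_d$. By Lemma \ref{lem:B} and nonresonance, $B_t$ maps $\Pol_{d-1}$ injectively into $\Pol_{d+n-1}$. Hence $\deg Q=d$, and $Q$ is unique once it is monic. Comparing leading coefficients gives \eqref{eq:TQ}.

\noindent (ii) Vary $\xi$ near the given value while keeping $Q$ fixed. Then $Q$ remains invertible modulo $Z$. Let $T\in\Pol_{d+n-1}$ be determined by $TQ+B_\ell Q\equiv0\pmod Z$. The normalized polynomial $\ell+\sigma T$ depends continuously on $\xi$, and equals $t$ at the given $\xi$. Its Baxter map kills the nonzero element $Q$ of $\C[x]/(Z_j)$. By Lemma \ref{lem:limit}(i), $t$ is a solution. Now apply Theorem \ref{thm:all}.
\end{proof}

\noindent Define $D:\C[x]\to\C[x]$ by
\[
\sigma\,DQ=\phi(z)\bigl(Q(\an{q^{-2}z})-Q(x)\bigr)+\phi(z^{-1})\bigl(Q(\an{q^2z})-Q(x)\bigr).
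\]
The normalized polynomials are those of the form $t=\phi(z)+\phi(z^{-1})+\sigma T$, and for these $B_t=T-D$.

\begin{definition}\rm A {\it Bethe polynomial} is a monic $Q$ of degree $d$ that divides $(\kappa-\kappa_d)Z+DQ$. It is {\it admissible} whenever its roots are distinct and none is a root of $(x^2-4)\sigma Z$.
\end{definition}

\noindent A monic $Q$ of degree $d$ is a Bethe polynomial if and only if it satisfies \eqref{eq:TQ} for some candidate $t$, and $t$ is then determined by $Q$. Suppose that the roots $x_k=\an{z_k}$ of $Q$ are distinct and are not roots of $(x^2-4)\sigma$. Then the divisibility amounts to the {\it Bethe equations}
\[
\phi(z_k)Q(\an{q^{-2}z_k})+\phi(z_k^{-1})Q(\an{q^2z_k})=(\kappa_d-\kappa)\,\sigma(x_k)Z(x_k)\qquad(1\leq k\leq d).
\]

\begin{definition}\rm Call the Heun datum {\it simple} whenever it is nonresonant and has at least $\dim V$ admissible Bethe polynomials.
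\end{definition}

\begin{corollary}\label{cor:simple}
For a simple datum, $V$ is a direct sum of one-dimensional joint eigenspaces of $H_1,\ldots,H_n$, and \eqref{eq:TQ} matches these bijectively with the admissible Bethe polynomials. The simple data form a Zariski open subset of the Heun data.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:bax}, distinct admissible Bethe polynomials give distinct eigenvalues. This yields the first assertion.

It follows that a nonresonant datum is simple if and only if, at every solution $t$, the Jacobian determinant of $e_1,\ldots,e_n$ is nonzero and the polynomial $Q$ of Theorem \ref{thm:bax}(i) is admissible. By Lemma \ref{lem:B}, the coefficients of $Q$ are regular functions of $t$ and the nonresonant datum. So the pairs (datum, solution) at which the condition fails form a closed set. The projection to the data is a finite morphism, because the $\bar e_j$ do not depend on the datum. Hence the image of this set is closed.
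\end{proof}

\section{Assuming the datum is resonant}
We keep the system $\Phi$. In this section we describe the spectrum for a resonant datum. Define $\tilde\phi$ and $\tilde B_t$ in the same way as $\phi$ and $B_t$, but with $\pi(w)$ replaced by $\pi(w^{-1})$. The candidates are unchanged. Lemma \ref{lem:B} holds for $\tilde B_t$, with $\kappa_i$ replaced by $\kappa_{d-1-i}$.
\medskip

\noindent For $Q_1,Q_2\in\C[x]/(Z)$, let $(Q_1,Q_2)$ be the coefficient of $x^{d+n-1}$ in the remainder of $Q_1Q_2$ modulo $Z$. This bilinear form is nondegenerate, and $\Pol_i^\perp=\Pol_{d+n-2-i}$.

\begin{lemma}\label{lem:adj}
The maps $B_t$ and $\tilde B_t$ are adjoint on $\C[x]/(Z)$.
\end{lemma}
\begin{proof}
By continuity we may assume that $\xi$ is generic. Then $(Q_1,Q_2)$ is the sum of $Q_1Q_2/Z'$ over the roots of $Z$, where the prime denotes the derivative. In the coordinates given by the values at these roots, both maps are tridiagonal and they have the same diagonal. So it suffices to show that for each edge $w$,
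\[
\frac{\phi(qw)}{(\sigma Z')(\an{qw})}=\frac{\tilde\phi(q/w)}{(\sigma Z')(\an{w/q})},
\]
and likewise with $\phi,\tilde\phi$ interchanged. By \eqref{eq:factor}, the identities $Z(\an{qw})=\Psi(qw)P(\an w)$ and $Z(\an{w/q})=\Psi(q/w)P(\an w)$ hold for all $w$. Differentiating at an edge, we get
\[
[qw]\,Z'(\an{qw})=[w]\,\Psi(qw)P'(\an w),\qquad[w/q]\,Z'(\an{w/q})=[w]\,\Psi(q/w)P'(\an w).
\]
Hence both sides of the required equation equal $\pi(w)/\bigl([w]^2P'(\an w)\bigr)$. After the interchange, both sides equal $\pi(w^{-1})/\bigl([w]^2P'(\an w)\bigr)$.
\end{proof}

\begin{theorem}\label{thm:res}
Assume that $\kappa=\kappa_m$ with $0\leq m\leq d-1$. Then the eigenvalues of $\mathbf t_M$, counted with multiplicity, can be divided into two lists of lengths
\[
\rho_0+\cdots+\rho_m\qquad\text{and}\qquad\rho_{m+1}+\cdots+\rho_d
\]
such that the following {\rm (i), (ii)} hold for every eigenvalue $t$:
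\begin{enumerate}
\item[\rm (i)] $t$ occurs in the first list if and only if $B_tQ=0$ for some nonzero $Q\in\Pol_m$;
\item[\rm (ii)] $t$ occurs in the second list if and only if $\tilde B_tQ=0$ for some nonzero $Q\in\Pol_{d-1-m}$.
\end{enumerate}
Conversely, a candidate that satisfies either equation with $Q$ coprime to $Z$ is an eigenvalue.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:B} we have maps
\[
B_t:\ \Pol_m\to\Pol_{m+n-1},\qquad\qquad\tilde B_t:\ \Pol_{d-1-m}\to\Pol_{d+n-2-m}.
\]
Let $J$ and $\tilde J$ denote the ideals of $\cC$ generated by their maximal minors, which have sizes $m+1$ and $d-m$. The matrix of $B_t$ on $\C[x]/(Z)$ is block triangular. One diagonal block is the first map. By Lemma \ref{lem:adj}, in suitable bases the other diagonal block is the transpose of the second map. So the product of a generator of $J$ and a generator of $\tilde J$ is a minor of size $d+1$. By Theorem \ref{thm:all}(ii) we have $J\tilde J=0$. Now Lemma \ref{lem:CI}(ii) gives $\dim\tilde J\leq\dim\cC/J$.

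By Lemma \ref{lem:band}, the algebra $\cC/J$ is spanned by the polynomials of degree at most $m$, and $\cC/\tilde J$ by those of degree at most $d-1-m$. Using Lemma \ref{lem:hsop} and $\rho_i=\rho_{d-i}$, we obtain
\[
\dim\cC\ \leq\ \dim\cC/J+\dim\cC/\tilde J\ \leq\ \sum_{i\leq m}\rho_i+\sum_{i>m}\rho_i\ =\ \dim\cC .
\]
Equality holds throughout. Hence $\tilde J$ is the annihilator of $J$, and it has the same composition factors as $\cC/J$. So the composition factors of $\cC$ are those of $\cC/J$ together with those of $\cC/\tilde J$. These form the two lists. A solution occurs in the first (resp.\ second) list exactly when $J$ (resp.\ $\tilde J$) vanishes at it. This gives (i), (ii).

For $B_t$, the converse is Theorem \ref{thm:bax}(ii). The same proof applies to $\tilde B_t$. Indeed, by Lemma \ref{lem:adj} the two maps have the same determinant on $\C[x]/(Z_j)$ for generic $\xi$.
\end{proof}

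\section{Assuming the strings are generic}
In this section we assume that the sequence $\xi$ for $\Phi$ is itself generic. We recover completeness in the form obtained in \cite{KMN} for $d_1=\cdots=d_n=1$. The case $n=1$ concerns Leonard pairs. Here and in the next section, we use the fact that an isolated zero of a holomorphic map $\C^d\to\C^d$ persists under small perturbations of the map.

\begin{proposition}
If $\xi$ is generic, then the simple Heun data are Zariski open and dense.
\end{proposition}
\begin{proof}
By Corollary \ref{cor:simple} it suffices to find one simple datum. If the first factor of $\pi$ vanishes at $w^{\pm1}$, then $\an w$ is $-\an{ab}$ or $-\an{a/b}$. So by Proposition \ref{prop:IT}(i) we may fix $\mu,\nu,h^*$ such that $\pi(w^{\pm1})\neq0$ for every edge $w$. Let $\kappa\to\infty$. The condition on a Bethe polynomial tends to the condition that $Q$ divides $Z$, which has finitely many solutions. Delete from $Z$ one root of each $Z_j$, and call the result $Q_0$. There are $\dim V$ choices for $Q_0$, and for large $\kappa$ there is a Bethe polynomial $Q$ near each one.

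It remains to show that $Q$ is coprime to $Z$. By \eqref{eq:TQ}, the values of $Q$ along the roots of $Z_j$ satisfy a three-term recurrence with nonzero off-diagonal coefficients. The diagonal coefficient $t$ tends to infinity at each root of $Q_0$, because $t/\kappa\to\sigma Z/Q_0$. Suppose that $Q$ vanishes at some root of $Z_j$. By diagonal dominance, $Q$ vanishes from there to the end of the string that lies away from the deleted root. The recurrence then forces $Q$ to vanish at the deleted root. This is impossible, since $Q$ is near $Q_0$.
\end{proof}

\section{Assuming the chain is homogeneous}
In this section we consider the chain with $N\geq1$ sites and $v_1=\cdots=v_N=1$. We allow any nonzero $q$ with $q^4\neq1$, any nonzero $a,b$, and any Heun datum. We take
\[
n=d=N,\qquad d_j=1,\qquad\xi_j=1,\qquad V=M=(\C^2)^{\otimes N}.
\]
Then $\mathbf t_M=\mathbf t$ and
\[
\Psi(z)=(\an{qz}-2)^N,\qquad Z=(x-\an q)^{2N},\qquad m_j=2j-2.
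\]
We put $\rho_i=\binom Ni$. Whenever $\mathbf t(\an q)\neq0$, the logarithmic derivative of $\mathbf t$ at $\an q$ is, up to an affine change, the open XXZ Hamiltonian
\[
\sum_{k=1}^{N-1}\Bigl(\sigma^x_k\sigma^x_{k+1}+\sigma^y_k\sigma^y_{k+1}+\frac{\an q}2\,\sigma^z_k\sigma^z_{k+1}\Bigr)+\vec h_1\cdot\vec\sigma_1+\vec h_N\cdot\vec\sigma_N .
\]
Here $\vec\sigma$ lists the Pauli matrices, and the fields $\vec h_1,\vec h_N$ are determined by $\mathbf k,\mathbf k^+$ \cite{Skl,dVGR}.

\begin{theorem}\label{thm:hom1}
The conclusions of Theorems \ref{thm:all}, \ref{thm:bax}, \ref{thm:res} and Corollary \ref{cor:simple} hold for the homogeneous chain. In particular, suppose that $\kappa=\kappa_m$ with $0\leq m\leq N-1$. Then the two homogeneous Baxter equations together account for all $2^N$ eigenvalues. The first accounts for $\sum_{i\leq m}\binom Ni$ of them, and the second for $\sum_{i>m}\binom Ni$.
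\end{theorem}
\begin{proof}
For the present $d_j,\xi_j$, the proofs in Section 5 and the proof of Lemma \ref{lem:adj} use only $q^4\neq1$. By Propositions \ref{prop:IT}(i), \ref{prop:iso}, for a dense set of $(q,a,b)$ the chain carries a tridiagonal system with $P=(\lambda-2)^N$. For these parameters Theorem \ref{thm:all} applies. Its conclusions extend to all parameters by Lemma \ref{lem:CI}(iv). The other three results were deduced from these ingredients alone.
\end{proof}

\noindent The condition $\kappa=\kappa_m$ is the boundary constraint of \cite{CLSW,NR}, and Theorem \ref{thm:hom1} proves the completeness observed in \cite{NR}. The open asymmetric exclusion process satisfies this constraint \cite{dGE}. The associated invariant subspaces are studied in \cite{ZKP}.
\medskip

\noindent We turn to generic boundary fields. We first solve a model problem. At $\gamma=0$, equation \eqref{eq:Y} below has the form of the relations for the quantum cohomology of a Lagrangian Grassmannian \cite{KT}. For a polynomial $X(s)$ write $\bar X(s)=X(-s)$.

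\begin{lemma}\label{lem:model}
Put $C=1+\gamma s$. For small $\gamma\neq0$, there are exactly $2^N$ monic polynomials $X$ of degree $N$ such that $X(0)\neq0$ and
\begin{equation}\label{eq:model}
X\quad\text{divides}\quad s^{2N}+C(\bar X-X)/s .
\end{equation}
Each of them has distinct roots.
\end{lemma}
\begin{proof}
Given \eqref{eq:model}, multiply the quotient by $s$ and add $C$. In this way we see that \eqref{eq:model} holds if and only if
\begin{equation}\label{eq:XY}
YX-C\bar X=s^{2N+1}
\end{equation}
for some monic $Y$ of degree $N+1$ with $Y(0)=1$. Combining \eqref{eq:XY} with its image under $s\mapsto-s$, we get
\[
(Y\bar Y-C\bar C)X=s^{2N+1}(\bar Y-C).
\]
The right side is divisible by $s^{2N+2}$. So if $X(0)\neq0$, then
\begin{equation}\label{eq:Y}
Y\bar Y=1-\gamma^2s^2+(-s^2)^{N+1},\qquad\qquad X=(-1)^{N+1}(\bar Y-C)/s.
\end{equation}
Conversely \eqref{eq:Y} implies \eqref{eq:XY}, by substitution.

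For small $\gamma$, the polynomial $1-\gamma^2s^2+(-s^2)^{N+1}$ has $N+1$ pairs of opposite simple roots. A monic $Y$ satisfying the first equation in \eqref{eq:Y} is a choice of one root from each pair. Every choice has $Y(0)=\pm1$, and changing one root changes the sign. So $2^N$ choices have $Y(0)=1$, and they give distinct $X$.

Each $Y$ is a holomorphic function of $\gamma^2$. Hence $X=X_0+(-1)^N\gamma+O(\gamma^2)$, where $X_0$ does not depend on $\gamma$. So $X(0)\neq0$ for small $\gamma\neq0$. Also, a root of $X_0$ of multiplicity $k$ splits into $k$ distinct roots of $X$, at distance of order $|\gamma|^{1/k}$.
\end{proof}

\begin{theorem}\label{thm:hom2}
Fix $q,a,b$ with $q^4\neq1$ and $\an a+\an b\neq0$. For all Heun data outside a proper algebraic subset, the following {\rm (i)--(iii)} hold for the homogeneous chain:
\begin{enumerate}
\item[\rm (i)] the transfer matrix has $2^N$ distinct eigenvalues;
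\item[\rm (ii)] there are exactly $2^N$ admissible Bethe polynomials;
\item[\rm (iii)] equation \eqref{eq:TQ} gives a bijection between these two sets.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{thm:hom1} and Corollary \ref{cor:simple}, it suffices to find one simple datum. Fix $\gamma$ as in Lemma \ref{lem:model}, and put $c=(\an a+\an b)[q]^{2N}/2$. For small $\varepsilon\neq0$ take
\[
\mu=-\nu=\gamma[q]/2,\qquad\qquad h^*=\varepsilon,\qquad\qquad\kappa=\kappa_N+c\,\varepsilon^{-N}.
\]
Choose $g,g^*$ with sum $\kappa$ and product $\mu\nu$. This datum is nonresonant when $\varepsilon$ is small.

Substitute $x=\an q+\varepsilon s$ and $Q(x)=\varepsilon^NX(s)$. Fix $s\neq0$, and write $z=qw$ with $w$ near $1$. As $\varepsilon\to0$,
\[
[w]=2\varepsilon s/[q]+O(\varepsilon^2),\qquad\qquad\an{q^{-2}z}=\an q-\varepsilon s+O(\varepsilon^2),
\]
and $\pi(w)=\varepsilon(\an a+\an b)(1+\gamma s)+O(\varepsilon^2)$. Therefore
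\begin{align*}
\frac{\phi(z)}\sigma&=\frac{\pi(w)(\an{q^2w}-2)^N}{[qw][w]}=\frac{c\,(1+\gamma s)}s+O(\varepsilon),\\
\frac{\phi(z^{-1})}\sigma&=\frac{\pi(q^{-2}w^{-1})(\an w-2)^N}{[qw][q^2w]}=O(\varepsilon^{2N}).
\end{align*}
It follows that
\[
c^{-1}\varepsilon^{-N}\bigl((\kappa-\kappa_N)Z+DQ\bigr)\ \longrightarrow\ s^{2N}+C(\bar X-X)/s .
\]
Both sides are polynomials in $s$ of degree at most $2N$, and they are affine in the coefficients of $X$. So the convergence holds coefficientwise, and locally uniformly in $X$.

Taking remainders modulo $X$ gives $N$ equations in the $N$ free coefficients of $X$. By Lemma \ref{lem:model}, the limiting equations have $2^N$ isolated solutions with distinct nonzero roots. These persist for small $\varepsilon$, and give $2^N$ distinct Bethe polynomials. The roots of each are distinct, close to $\an q$, and different from $\an q$. Since $\an q\notin\{0,2,-2\}$, these polynomials are admissible. So the datum is simple.
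\end{proof}

\end{document}
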